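\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Int}{\mathbb{Z}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Infinite sums and doubling sets]{Short proofs for Lipschitz free
$p$-spaces: infinite sums and doubling subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albiac, Ansorena, C\'uth and Doucha gave criteria for a Lipschitz free
$p$-space to be isomorphic to its $\ell_p$-sum, and proved that the free
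$p$-space over a doubling set is complemented in the free $p$-space over any
larger metric space. We give short proofs of both results. The three criteria
become a single theorem with fewer hypotheses, and the argument applies to
every self-similar metric space. For doubling sets, an explicit formula replaces
the Whitney cover, and one estimate gives the Lipschitz bound with a smaller
constant.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Kalton \cite[\S4]{Kal} showed that the Lipschitz-free space over a metric space
can be cut into pieces supported on annuli. Kaufmann \cite{Kau} combined this
with Pe{\l}czy\'nski's decomposition method to prove that
$\F(X)\simeq\ell_1(\F(X))$ for every Banach space $X$. The main theorem of
Albiac, Ansorena, C\'uth and Doucha \cite{AACD} extends this to the spaces
$\F_p(\MM)$, $0<p\le1$, over metric spaces with suitably related annuli. It is
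stated in three versions \cite[Theorems 3.8--3.10]{AACD}. Many of its
applications also need their second principal result \cite[Theorem 5.1]{AACD}:
if $\NN\subset\MM$ is closed and has doubling constant $D\ge2$, then
$\F_p(\NN)$ is canonically complemented in $\F_p(\MM)$ with constant
$112\,(15D^4)^{1/p}$. This note gives simpler proofs of both. They are
independent of each other and use nothing about $\F_p$ beyond its universal
property.

For the theorem on sums we keep the plan of \cite{Kau,AACD}, which is to cut
into annuli and then use the decomposition method. We know of no proof later
than that of \cite{AACD}. The simplification comes from two sources. First,
every cut-off is a difference of two linear ramps, so the partition of unity
telescopes and a single product-rule estimate suffices. (Estimates of this kind
are familiar from weighting operators, see \cite{APPP}.) Second, we factor
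inclusion operators through one another, rather than only comparing spaces.
This makes the three versions one statement. It also removes the need for the
lemma on ordered families \cite[Lemma 3.7]{AACD} and for the theorems on
complemented copies of $\ell_p$ that are imported there.

For $p=1$ the theorem on doubling sets goes back to Lee and Naor \cite{LN}. It
has shorter proofs by Bru\`e, Di Marino and Stra \cite{BMS} and by Basso
\cite{Bas}. For $p\le1$, B\'{\i}ma \cite{Bim} improved the constant of
\cite{AACD}; see also Albiac and Ansorena \cite{AA}. These later arguments first
construct a Whitney cover of $\MM\setminus\NN$. They then either treat three
positions of a pair of points separately or, when $p=1$, pass from local to
global Lipschitz bounds inside an ambient Banach space. Another route
\cite{BB,BMS} integrates against a doubling measure. It depends on the existence
theorem for such measures and is not available for $p<1$. Like \cite{BMS,AACD},
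we follow Whitney in averaging over nearby points of dyadic nets. Explicit
cut-offs centred at net points also appear in the $C^1$ construction of
\cite{BMS}. Our weights, however, are just minima of two distance expressions.
No cover is constructed, and near and distant pairs of points are handled by
the same inequality.

The results are the following.
\begin{itemize}[leftmargin=*]
\item The theorem on sums holds with the uniform constants claimed in
\cite{AACD}, and without the hypothesis made there on an intermediate radius
$c_3$ (see Theorem~\ref{thm:sums} and Remark~\ref{rem:recover}).
\item $\F_p(\MM)\simeq\ell_p(\F_p(\MM))$ for every self-similar $\MM$, with no
assumption on its annuli (see Corollary~\ref{cor:self}).
\item The theorem on doubling sets holds with constant $97\,(6D^3)^{1/p}$
(see Theorem~\ref{thm:doubling}). A few more lines recover the bounds of
Lee--Naor and B\'{\i}ma (see Corollary~\ref{cor:log}).
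\end{itemize}

\section{Notation and preliminaries}\noindent
Scalars are real, $0<p\le1$, and all direct sums are countable $\ell_p$-sums.
In a pointed metric space $(\MM,d,0)$ we write $|x|=d(0,x)$ and
$A^*=A\cup\{0\}$.

The $p$-Banach space $\F_p(\MM)$ is the closed span of an isometric copy
$\delta(\MM)$ of $\MM$, with $\delta(0)=0$. Every Lipschitz map $f$ from $\MM$
into a $p$-Banach space with $f(0)=0$ has a linearization
$\delta(x)\mapsto f(x)$ of norm $\operatorname{Lip}(f)$
\cite[Theorem 4.5]{AACD0}. Consequently, any Lipschitz map $g$ between nonempty
metric spaces induces an operator
$\delta(x)-\delta(y)\mapsto\delta(gx)-\delta(gy)$ of norm at most
$\operatorname{Lip}(g)$, and the choice of base points is immaterial. Operators
induced by inclusions are called \emph{canonical}. As in \cite{AACD}, a subset
$A$ of $B$ is \emph{complementably $p$-amenable in $B$ with constant $K$} if
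the canonical map $\F_p(A)\to\F_p(B)$ has a left inverse of norm at most $K$.
This property survives if $B$ is replaced by a smaller set containing $A$.

\begin{Lemma}\label{lem:base}
Let $A\subset\MM$ be nonempty with $\inf_{x\in A}|x|>0$. Then $A$ is a
$3$-Lipschitz retract of $A^*$, and $\F_p(A^*)$ is $5^{1/p}$-isomorphic to
$\F_p(A)\oplus\Rea$.
\end{Lemma}

\begin{proof}
Take as base point of $A$ a point $a$ with $|a|\le2|x|$ for all $x\in A$. Then
$d(x,a)\le3|x|$ on $A$, so $0\mapsto a$ defines the retraction. The map sending
$x\in A$ to $(\delta_A(x),|a|)$ and $0$ to $(0,0)$ is $5^{1/p}$-Lipschitz. Its
linearization has the contractive inverse
$(\nu,t)\mapsto L\nu+t\delta(a)/|a|$, where $L\delta_A(x)=\delta(x)-\delta(a)$.
\end{proof}

\subsection{Factorization}
For operators $S$ and $T$, write $S\unlhd_K T$ if $S=QTP$ for some operators
with $\|P\|\le1$ and $\|Q\|\le K$. We identify a space with its identity
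operator, so $X\unlhd_K Y$ says that $X$ is $K$-complemented in $Y$. The
relation is transitive, with constants multiplying, and it passes to direct
sums. Choosing distinct indices $m_k$ recursively, we see that for bounded
countable families
\begin{equation}\label{eq:match}
\begin{gathered}
\text{if each $S_k$ satisfies $S_k\unlhd_K T_m$ for infinitely many $m$,}\\
\text{then }\textstyle\bigoplus_k S_k\unlhd_K\bigoplus_m T_m .
\end{gathered}
\end{equation}
We use the decomposition method \cite{Pel} in the following form.

\begin{Lemma}\label{lem:pel}
If $X$, $Y$ are $p$-Banach spaces and $\ell_p(X)\unlhd_K Y\unlhd_K X$, then
$X\simeq Y\simeq\ell_p(X)$, with constants depending only on $p$ and $K$.
\end{Lemma}

\begin{proof}
Let $W=\ell_p(X)$ and $Z\in\{X,Y\}$. Write $Z\simeq W\oplus E$ and
$W\simeq Z\oplus G$. Since $W\simeq W\oplus W\simeq\ell_p(W)$, we have
$Z\simeq W\oplus Z\simeq\ell_p(G)\oplus\ell_p(Z)\oplus Z\simeq
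\ell_p(G)\oplus\ell_p(Z)\simeq W$.
\end{proof}

\section{General techniques}\label{sec:general}\noindent
Fix a pointed metric space $\MM$, numbers $R,\lambda,\mu>1$, and radii with
$c_2\ge R^\lambda c_1>0$. For $n\in\Int$ put
\[
A_n=\{x\colon c_1R^n<|x|\le c_2R^n\},\qquad
B_n=\{x\colon \mu^{-1}c_1R^n<|x|<\mu c_2R^n\},
\]
and consider the canonical maps
\[
U_n\colon\F_p(A_n^*)\to\F_p(\MM),\qquad V_n\colon\F_p(A_n^*)\to\F_p(B_n^*).
\]
Let $\tau=\min\{R,R^{\lambda-1},\mu\}$. For $r>0$ define the ramp
\[
\theta_r(x)=\min\Bigl\{1,\frac{(|x|/r-1)^+}{\tau-1}\Bigr\},\qquad x\in\MM.
\]
If $r<s$, the function $\theta_r-\theta_s$ takes values in $[0,1]$, equals $1$
when $\tau r\le|x|\le s$, and vanishes unless $r<|x|<\tau s$. We call it a
\emph{cut-off}.

\begin{Lemma}\label{lem:cut}
Let $(h_n)$ be countably many cut-offs, at most two of which are nonzero at any
point, and suppose $h_n$ vanishes outside $E_n\subset\MM$. Then
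$\delta(x)\mapsto(h_n(x)\delta(x))_n$ defines an operator
$T\colon\F_p(\MM)\to\bigoplus_n\F_p(E_n^*)$ with $\|T\|\le C(p,\tau)$.
\end{Lemma}

\begin{proof}
If $\theta_r(x)\ne\theta_r(y)$, then $|x|$ or $|y|$ is less than $\tau r$. Hence
\[
|x|\,|\theta_r(x)-\theta_r(y)|
\le\bigl(\tau r+d(x,y)\bigr)\min\Bigl\{1,\frac{d(x,y)}{(\tau-1)r}\Bigr\}
\le L\,d(x,y),
\]
where $L=1+\tau/(\tau-1)$. Given $n$, name the two points so that
$h_n(y)\le h_n(x)$. Then
\[
h_n(x)\delta(x)-h_n(y)\delta(y)
=\bigl(h_n(x)-h_n(y)\bigr)\delta(x)+h_n(y)\bigl(\delta(x)-\delta(y)\bigr).
\]
Each term with a nonzero coefficient involves only points of $E_n$. So the
$p$-th power of the norm of this vector in $\F_p(E_n^*)$ is at most
$((2L)^p+1)\,d(x,y)^p$. At most four indices $n$ contribute, and we linearize.
\end{proof}

\begin{Proposition}\label{prop:factor}
With $C=C(p,\tau)$ as above, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=ii]
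\item $\F_p(\MM)\unlhd_C\bigoplus_{n\in\Int}U_n$.
\item If $(S_k)$ is a countable family of operators and each $S_k$ satisfies
$S_k\unlhd_K V_m$ for infinitely many $m$, then
$\bigoplus_kS_k\unlhd_{CK}\F_p(\MM)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\Sigma\colon\ell_p(\F_p(\MM))\to\F_p(\MM)$ be the contraction that adds
the coordinates.

(i) The cut-offs $h_n=\theta_{c_1R^n}-\theta_{c_1R^{n+1}}$, $n\in\Int$,
telescope to $1$ on $\MM\setminus\{0\}$. By the choice of $\tau$, at most two
are nonzero at any point, and $h_n$ vanishes outside $A_n$. The operator $T$ of
Lemma~\ref{lem:cut} therefore satisfies
$\Sigma\circ(\bigoplus_nU_n)\circ T=\mathrm{Id}$.

(ii) Each $B_m$ meets only finitely many of the others. So we can choose
distinct $m_k$ recursively such that $S_k\unlhd_KV_{m_k}$ and the sets
$B_{m_k}$ are disjoint. The cut-off
$h_k=\theta_{c_1R^{m_k}/\tau}-\theta_{c_2R^{m_k}}$ equals $1$ on $A_{m_k}$ and
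vanishes outside $B_{m_k}$. Now the operator $T$ of Lemma~\ref{lem:cut}
satisfies $T\circ\Sigma\circ(\bigoplus_kU_{m_k})=\bigoplus_kV_{m_k}$, as one
checks on the vectors $\delta(x)$, $x\in A_{m_k}$. Thus
$\bigoplus_kS_k\unlhd_K\bigoplus_kV_{m_k}\unlhd_C\F_p(\MM)$.
\end{proof}

\begin{Theorem}\label{thm:sums}
Let $J\subset\Int$ be such that the annuli $A_j$, $j\in J$, are nonempty and
every $A_n$, $n\in\Int$, is contained in one of them. Let $(n_k)_{k=1}^\infty$
be a sequence in $J$. Suppose that for each $j\in J$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\F_p(A_j)\unlhd_K\F_p(A_{n_k})$ for infinitely many $k$;
\item there are infinitely many $m\in J$ such that
$\F_p(A_j)\unlhd_K\F_p(A_m)$ and $A_m$ is complementably $p$-amenable in $B_m$
with constant $K$.
\end{enumerate}
Then
\[
\F_p(\MM)\simeq\ell_p(\F_p(\MM))\simeq\bigoplus_{k=1}^\infty\F_p(A_{n_k}^*).
\]
Unless every $A_j$, $j\in J$, is a singleton, these spaces are also isomorphic
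to $\bigoplus_k\F_p(A_{n_k})$. All constants depend only on $p,R,\lambda,\mu,K$.
\end{Theorem}

\begin{proof}
Put $Y=\bigoplus_k\F_p(A_{n_k})$. By Lemma~\ref{lem:base},
$\bigoplus_k\F_p(A^*_{n_k})\simeq Y\oplus\ell_p$. By Lemma~\ref{lem:pel}, the
first assertion follows once we show that
\begin{equation}\label{eq:sandwich}
\ell_p(\F_p(\MM))\unlhd Y\oplus\ell_p\unlhd\F_p(\MM).
\end{equation}

If $A_n\subset A_j$, then $U_n\unlhd_1\F_p(A_j^*)\simeq\F_p(A_j)\oplus\Rea$. So
by Proposition~\ref{prop:factor}(i), $\ell_p(\F_p(\MM))$ is complemented in a
countable sum $Z$ of spaces each of which is $\Rea$ or some $\F_p(A_j)$,
$j\in J$. By (a) and \eqref{eq:match}, $Z\unlhd_KY\oplus\ell_p$. This is the
first half of \eqref{eq:sandwich}.

For the second half we apply Proposition~\ref{prop:factor}(ii) to the summands
of $Y\oplus\ell_p$. The inclusion $A_m\subset B_m$ is the composition
$A_m\to A_m^*\to B_m^*\to B_m$, where the last map is the retraction of
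Lemma~\ref{lem:base}. So for each $m$ as in (b),
$\F_p(A_j)\unlhd_K\F_p(A_m)\unlhd_{3K}V_m$. Also $\Rea\unlhd_1V_m$ for every
$m\in J$, by means of a vector $\delta(a)/|a|$ with $a\in A_m$ and the
functional $\delta(x)\mapsto|x|$. This proves \eqref{eq:sandwich}.

Finally, suppose some $A_j$ contains points $a\neq b$. The vector
$(\delta(b)-\delta(a))/d(a,b)$ and the functional induced by $d(a,\cdot)$ show
that $\Rea\unlhd_1\F_p(A_j)$. Then (a) and \eqref{eq:match} give
$Z\unlhd_KY$, so \eqref{eq:sandwich} holds with $Y$ in place of
$Y\oplus\ell_p$.
\end{proof}

\begin{Remark}\label{rem:recover}
Theorems 3.8, 3.9 and 3.10 of \cite{AACD} are, respectively, the following
cases. In each, $K$ is the largest of the constants assumed there, and
``amenable'' means that $A_m$ is complementably $p$-amenable in $B_m$ with
constant $K$.
\begin{itemize}[leftmargin=*]
\item All $x\ne0$ satisfy $|x|>c_1$; $\F_p(A_n)\unlhd_K\F_p(A_m)$ for
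$0\le n\le m$; and $A_m$ is amenable for all large $m$. Take
$J=\{0,1,2,\dots\}$ and any unbounded $(n_k)$ in $J$. Here $A_n\subset A_0$ for
$n<0$.
\item All $x$ satisfy $|x|\le c_2$; $\F_p(A_n)\unlhd_K\F_p(A_m)$ for
$m\le n\le0$; and $A_m$ is amenable for all large $-m$. Take
$J=\{0,-1,-2,\dots\}$ and any unbounded $(n_k)$ in $J$. Here $A_n\subset A_0$
for $n>0$.
\item Every $\F_p(A_n)$ is $K$-isomorphic to $\F_p(A_0)$, and every $A_m$ is
amenable. Take $J=\Int$ and $n_k=0$, and use $K^2$ in place of $K$.
\end{itemize}
The annuli are implicitly nonempty in \cite{AACD}, since their free spaces
occur in the hypotheses. The exception for singletons is not stated there, but
it is necessary. For $\MM=\{0\}\cup\{2\cdot4^i\colon i\ge0\}\subset\Rea$,
$R=2$, $c_1=1$ and $c_2=4$, we are in the first case and
$\bigoplus_k\F_p(A_{n_k})=\{0\}$.
\end{Remark}

\section{Applications}\noindent
Proposition~\ref{prop:factor} concerns operators, so it can be used even when
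no annulus is known to be complemented. In \cite[Theorem 4.8]{AACD} the next
conclusion is obtained under an amenability hypothesis.

\begin{Corollary}\label{cor:self}
Suppose there are $R>1$ and a bijection $\sigma$ of $\MM$ such that
$\sigma(0)=0$ and $d(\sigma x,\sigma y)=R\,d(x,y)$ for all $x,y$. Then
$\F_p(\MM)\simeq\ell_p(\F_p(\MM))$, with a constant depending only on $p$ and
$R$.
\end{Corollary}

\begin{proof}
Take $c_1=1$, $c_2=R^2$ and $\lambda=\mu=2$. The inclusion $A_n^*\subset\MM$ is
the composition of $\sigma^{m-n}\colon A_n^*\to A_m^*$, the inclusion into
$B_m^*$, and $\sigma^{n-m}\colon B_m^*\to\MM$. Hence $U_n\unlhd_1V_m$ for all
$n,m$. The two parts of Proposition~\ref{prop:factor} now give
$\ell_p(\F_p(\MM))\unlhd\F_p(\MM)$, and Lemma~\ref{lem:pel} applies.
\end{proof}

The extension of Kaufmann's theorem in \cite[Theorem 4.15]{AACD} also follows
quickly.

\begin{Corollary}
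Let $\MM\neq\{0\}$ be a nonempty subset of a Banach space that is closed under
multiplication by nonnegative scalars. Equip it with the metric
$\|x-y\|^\alpha$, $0<\alpha\le1$. Let $\mathbb B=\{x\in\MM\colon|x|\le1\}$ and
$A=\{x\in\MM\colon1<|x|\le S\}$, where $S>1$. Then
\[
\F_p(\MM)\simeq\F_p(\mathbb B)\simeq\F_p(\MM\setminus\mathbb B)
\simeq\ell_p(\F_p(A)).
\]
\end{Corollary}

\begin{proof}
Take $c_1=1$, $c_2=S$, $R=\sqrt S$ and $\lambda=\mu=2$, so that $A_0=A$. Let
$\kappa$ be the nearest point map of $\Rea$ onto $[1,S^{1/\alpha}]$. On $B_0$
the map $x\mapsto\kappa(\|x\|)\,x/\|x\|$ is Lipschitz for the norm, being a
product of bounded Lipschitz maps, and hence also for $d$. It retracts $B_0$
onto the closure of $A_0$, which has the same free space as $A_0$. So $A_0$ is
complementably $p$-amenable in $B_0$, and dilations carry $(A_0,B_0)$ onto
every $(A_n,B_n)$.

Thus Theorem~\ref{thm:sums}, with $n_k=0$, applies to
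$(\MM\setminus\mathbb B)^*$, to $\{x\in\MM\colon|x|\le S\}$ and to $\MM$, with
the three sets $J$ of Remark~\ref{rem:recover}. All three free spaces are
isomorphic to $Z=\ell_p(\F_p(A))$, and the second set is a dilate of
$\mathbb B$. By Lemma~\ref{lem:base},
$Z\simeq\F_p(\MM\setminus\mathbb B)\oplus\Rea$. Also $Z\simeq Z\oplus\Rea$,
because $\ell_p\unlhd Z$. Two distinct closed hyperplanes of $Z$ are both
isomorphic to the sum of $\Rea$ and their intersection, so
$\F_p(\MM\setminus\mathbb B)\simeq Z$.
\end{proof}

\section{Doubling metric spaces}\noindent
A metric space has \emph{doubling constant} $D$ if each of its balls can be
covered by $D$ balls of half the radius.

\begin{Theorem}\label{thm:doubling}
Let $\NN$ be a nonempty closed subset of a metric space $\MM$, and suppose
$\NN$ has doubling constant $D$. Then $\NN$ is complementably $p$-amenable in
$\MM$ with constant $97\,(6D^3)^{1/p}$.
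\end{Theorem}

\begin{proof}
Take the base point in $\NN$. It suffices to extend
$\delta\colon\NN\to\F_p(\NN)$ to a map $f$ on $\MM$ with the stated Lipschitz
constant, since its linearization is then the required left inverse.

Put $\rho(x)=d(x,\NN)$ and $k=3D^3$. For each $t\in2^{\Int}$ let $\NN_t$ be a
maximal subset of $\NN$ whose points are at mutual distances greater than $t$.
Every point of $\NN$ is within $t$ of some point of $\NN_t$. For $x\in\MM$ and
$a\in\NN$ define
\[
w_x(a)=\sup_{t\colon a\in\NN_t}
\Bigl(\min\bigl\{2t-d(x,a),\ \rho(x)-t/4\bigr\}\Bigr)^+,
\]
with $\sup\emptyset=0$. This is finite and $1$-Lipschitz in $x$. For
$x\notin\NN$ and $r=\rho(x)$ we have two further properties.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item \emph{The support of $w_x$ has at most $k$ points, all within $8r$ of
$x$.} Indeed, a positive term requires $r\le d(x,a)<2t<8r$, which leaves at
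most three values of $t$. For each of them, the points $a\in\NN_t$ concerned
lie within $4t$ of any one of them. They are therefore covered by $D^3$ balls
of radius $t/2$, and each such ball contains at most one point of $\NN_t$.
\item \emph{Some $a$ has $w_x(a)\ge r/3$.} Indeed, take $t\in2^\Int$ with
$4r/3<t\le8r/3$, then $z\in\NN$ with $d(x,z)<t-r/3$, and then $a\in\NN_t$ with
$d(z,a)\le t$. Both entries of the minimum are at least $r/3$.
\end{enumerate}
Let $\pi_x=w_x/\|w_x\|_1$ if $x\notin\NN$, and let $\pi_x$ be the unit mass at
$x$ if $x\in\NN$. Set
\[
f(x)=\sum_{a\in\NN}\pi_x(a)\,\delta(a).
\]

Consider $x,y\in\MM$, not both in $\NN$, named so that $\rho(y)\le\rho(x)=r$.
Put $s=d(x,y)$. We claim that
\begin{equation}\label{eq:tv}
\|\pi_x-\pi_y\|_1\le\min\{2,\,12ks/r\}.
\end{equation}
The bound $2$ is trivial, and it is the smaller one if $y\in\NN$, because then
$s\ge r$. If $y\notin\NN$, use the inequality
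\begin{equation}\label{eq:normalize}
\Bigl\|\frac u{\|u\|}-\frac v{\|v\|}\Bigr\|\le\frac{2\|u-v\|}{\|u\|},
\end{equation}
valid in any normed space, together with $\|w_x-w_y\|_1\le2ks$ from (W1) and
$\|w_x\|_1\ge r/3$ from (W2).

Fix $b$ in the support of $\pi_x$. The function $\pi_x-\pi_y$ has sum zero. By
(W1) its support has at most $2k$ points, all within $8r+s$ of $x$ and hence
within $16r+s$ of $b$. In a $p$-normed space
$\|\sum_{i=1}^{2k}z_i\|\le(2k)^{1/p-1}\sum_{i=1}^{2k}\|z_i\|$, so
\begin{equation}\label{eq:final}
\begin{aligned}
\|f(x)-f(y)\|
&=\Bigl\|\sum_a\bigl(\pi_x(a)-\pi_y(a)\bigr)\bigl(\delta(a)-\delta(b)\bigr)\Bigr\|\\
&\le(2k)^{1/p-1}(16r+s)\,\|\pi_x-\pi_y\|_1 .
\end{aligned}
\end{equation}
By \eqref{eq:tv}, this is at most
$(2k)^{1/p-1}(192k+2)\,s\le97\,(2k)^{1/p}s$.
\end{proof}

Raising the weights to a large power is a device of Johnson, Lindenstrauss and
Schechtman \cite{JLS}, also used in \cite{BMS,Bas,Bim}. Here it yields
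B\'{\i}ma's bound $C(p)D^{3/p-3}\log D$ for $D\ge2$, and so for $p=1$ that of
Lee and Naor.

\begin{Corollary}\label{cor:log}
Theorem~\ref{thm:doubling} also holds with constant
\[
263\,(6D^3)^{1/p-1}\log(6D^3).
\]
\end{Corollary}

\begin{proof}
Let $q=\log(2k)>1$. For $x\notin\NN$ use $\pi_x=(w_x/\|w_x\|_q)^q$ in the
preceding proof. If $u,v$ are nonnegative unit vectors of $\ell_q(\NN)$,
H\"older's inequality gives
\[
\|u^q-v^q\|_1\le q\int_0^1\bigl\|(\eta u+(1-\eta)v)^{q-1}(u-v)\bigr\|_1\,d\eta
\le q\|u-v\|_q.
\]
We have $\|w_x-w_y\|_q\le(2k)^{1/q}s=es$ and $\|w_x\|_q\ge r/3$. So by
\eqref{eq:normalize}, the right side of \eqref{eq:tv} can be replaced by
$\min\{2,6eqs/r\}$. Now \eqref{eq:final} gives the Lipschitz constant
$(2k)^{1/p-1}(96eq+2)\le263\,q\,(2k)^{1/p-1}$.
\end{proof}

\section{An open problem}\noindent
Lemma~\ref{lem:cut} uses that $x\mapsto|x|$ is Lipschitz, which can fail in a
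$p$-metric space. So the argument does not reach the following question, which
contains \cite[Question 6.4]{AACD}.

\begin{Question}
Does Corollary~\ref{cor:self} hold for self-similar $p$-metric spaces when
$p<1$?
\end{Question}

\end{document}
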